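\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mb}{\bar m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Fractional instantons in a twisted box of any shape:\\
uniqueness, exact size, and the $\CP^{N-1}$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $\SU(N)$ Yang-Mills theory on $\bR\times\bT^3$ with an 't~Hooft flux $m$ coprime to $N$. Yamazaki and Yonekura described the tunneling between its $N$ vacua in a very anisotropic box, by an approximate reduction to the $\CP^{N-1}$ model. We treat the four-dimensional equations without approximation. For every flat $\bT^3$, we prove that the instanton of charge $1/N$ exists, is unique up to translations, and has no further zero modes. We obtain its mean-square duration exactly, as a lattice sum. We also prove that the $\CP^{N-1}$ instanton gives the exact holomorphic data of this solution at all aspect ratios, which fixes the coefficient of its exponential tail. On $\bR^2\times\bT^2$ we obtain a unique center vortex, with mean-square radius $\mb(N-\mb)\,\mathrm{Area}(\bT^2)/2\pi$, where $m\mb\equiv1 \bmod N$. The semiclassical restoration of the center symmetry follows for small boxes of every shape.
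\end{abstract}

\section{Introduction}

\subsection{Confinement in a small box}

Confinement is hard to derive on $\bR^4$ because it sets in where the coupling is strong. One can instead look for a compactification in which the coupling is weak but the vacuum already resembles the confining one.

A small three-torus with an 't~Hooft flux \cite{tHooft79} is such a compactification. It has $N$ isolated classical vacua and no massless modes \cite{Witten82}. Each vacuum breaks a $\bZ_N$ center symmetry, which should be restored by tunneling events of topological charge $1/N$ \cite{GGS,RTN,vanBaalReview}. When one circle is decompactified, these events become the center vortices responsible for the semiclassical area law on $\bR^2\times\bT^2$ \cite{GAM,TU}.

Yamazaki and Yonekura \cite{YY} gave an analytic description of the tunneling for a box with sides $L_A,L_B\ll L_C$. They kept only the flat connections on the small two-torus, which form $\CP^{N-1}$, and used the fractional instantons of the resulting sigma model. They expected their conclusions to hold for all finite ratios of the sides.

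\subsection{The problem of the saddle point}

This picture rests on a four-dimensional solution for which no formula is known. The sigma model does not supply one, even in the anisotropic box, since its instanton passes through points where W-bosons are massless. To compute with the solution, we need to know that it exists, how many families of it there are, and how large it is.

\paragraph{Numerical and approximate solutions.}
Fractional instantons have been found by lattice minimization for particular groups and boxes \cite{GGS,GAM,DG}. On $\bT^4$ there are constant-curvature solutions for tuned shapes \cite{tHooft81}, and expansions around them \cite{GA19,AP23}; see \cite{Poppitz26} for recent work on their moduli. On $\bR^2\times\bT^2$, Hayashi and Tanizaki \cite{HT}, extending \cite{FP}, have given an ADHM prescription for the vortex. It assumes a scaling ansatz for certain divergences, and they evaluate it in the far field of a very anisotropic torus.

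\paragraph{The Nahm transform.}
The Nahm dual of a minimal instanton on $\bR\times\bT^3$ is an explicit abelian field \cite{vanBaal99,GGPB}, but the inverse transform has not been carried out. For untwisted bundles the transform was constructed in general by Yoshino \cite{Yoshino}. Charbonneau and Hurtubise \cite{CH} proved that it is a bijection for product metrics and generic holonomies, and Mochizuki \cite{Mochizuki} proved the corresponding equivalence on $\bR^2\times\bT^2$. Equivariant versions of such theorems should give another route to existence in the geometries they cover. For twisted $\bT^3$, Kronheimer \cite{Kronheimer} determined the flat connections and the expected dimension of the moduli space.

\bigskip
Here we determine the moduli space for every $N$, every flux of order $N$ and every flat metric. We then compute the size and the tail of the full non-abelian solution without inverting the Nahm transform. To our knowledge, exact formulas for these quantities have not been given before. Sections \ref{sec:bundles}--\ref{sec:CP} contain proofs about the classical equations. Section \ref{sec:vacuum} applies them in the usual semiclassical approximation. We do not evaluate the one-loop determinant in closed form, and we make no claim about large volumes.

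\section{Our setup}

\subsection{A twisted box of arbitrary shape}

Let $\bT^3=\bR^3/\Lambda$ have volume $V$. The generators $e_A,e_B,e_C$ of $\Lambda$ have lengths $L_{A,B,C}$ and need not be orthogonal. Let $\Sigma$ be the two-torus spanned by $e_B,e_C$, and let $\cA$ be its area. By a change of basis, any flux of order $N$ can be taken to pass through $\Sigma$ only, with a value $m$ coprime to $N$. We define integers $\mb$ and $\ell$ by
\begin{equation}\label{eq:mbar}
 \mb\, m-N\ell=1\;,\qquad 1\le \mb\le N-1\;.
\end{equation}
The boundary conditions are
\begin{equation}
 A(x+e_A)=A(x)\;,\qquad A(x+e_{B,C})=\Gamma_{B,C}\,A(x)\,\Gamma_{B,C}^{-1}\;,
\end{equation}
where $\Gamma_B,\Gamma_C\in\SU(N)$ commute up to $e^{2\pi i m/N}$. Equivalently, $A$ is a connection on a $\mathrm U(N)$ bundle of degree $m$ on $\Sigma$, whose determinant $\mathcal L$ carries a fixed connection of constant curvature. The field is strictly periodic under
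\begin{equation}
 \Lambda_0=\{\lambda=n_Ae_A+Nn_Be_B+Nn_Ce_C\;;\ n_{A,B,C}\in\bZ\}\;.
\end{equation}

There are $N$ flat connections $P_K$, $K\in\bZ_N$, distinguished by their central holonomy $U_A=e^{2\pi iK/N}$ along $e_A$. Fluctuations around $A=0$ are plane waves $e^{ip\cdot x}\Gamma_p$. Here $\Gamma_p$ is a product of powers of $\Gamma_B$ and $\Gamma_C$, and $p\in\Lambda_0^*\setminus\Lambda^*$, with a factor $2\pi$ included in dual lattices. In particular, the vacua are gapped.

We take $A$ anti-hermitian and write $|X|^2=-\tr X^2$ and $|F|^2=\sum_{\mu<\nu}|F_{\mu\nu}|^2$. An instanton is a finite-action solution of $F=-{*F}$. Its charge and action are
\begin{equation}
 Q=\int q\;,\qquad q=\frac{|F|^2}{8\pi^2}\;,\qquad S=\frac{8\pi^2Q}{g^2}\;.
\end{equation}
With a suitable sign convention for $K$, a path from $P_K$ to $P_{K'}$ has $Q\in m(K'-K)/N+\bZ$. The smallest positive charge is thus $1/N$, with $K'=K+\mb$. Let $\cM_K$ be the space of such instantons modulo $\SU(N)$ gauge transformations. For each of them we define the time profile, center and size by
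\begin{equation}
 \varepsilon(t)=N\int_{\bT^3}q\;,\qquad t_0=\int t\,\varepsilon\,dt\;,\qquad
 \sigma^2=\int (t-t_0)^2\,\varepsilon\,dt\;.
\end{equation}
Note that $\int\varepsilon\,dt=1$.

\subsection{Results}

The following statements hold for all $N\ge2$ and all $m$ coprime to $N$.

\begin{itemize}
\item[(I)] For every flat $\bT^3$, the space $\cM_K$ is a single orbit of translations,
\begin{equation}\label{eq:moduli}
 \cM_K\cong\bR^4/\Lambda_0\;,
\end{equation}
and the four translations are the only zero modes.

\item[(II)] For every flat $\bT^3$, the size is
\begin{equation}\label{eq:size}
 \sigma^2=\frac{N^4V^2}{8\pi^4}\sum_{\lambda\in\Lambda_0\setminus\{0\}}
 \frac{1-\cos(2\pi\mb\, n_A/N)}{|\lambda|^4}\;.
\end{equation}

\item[(III)] On $\bR^2\times\Sigma$, for every flat $\Sigma$, there is an instanton of charge $1/N$, unique up to translations. It is rotationally symmetric. If $\rho$ is the distance from its center in $\bR^2$, then
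\begin{equation}\label{eq:vortex}
 \langle\rho^2\rangle:=N\int\rho^2\,q=\frac{\mb(N-\mb)}{2\pi}\,\cA\;.
\end{equation}

\item[(IV)] Let $e_C$ be orthogonal to the torus $E$ spanned by $e_A,e_B$, and let $\tau$ be the modulus of $E$. Put $\kappa=2\pi/(NL_C)$ and $u=e^{\kappa(t+ix_C)}$, where $x_C$ is arc length along $e_C$. For all values of $L_{A,B,C}$, restricting the instanton to the copies of $E$ gives exactly the $\CP^{N-1}$ instanton
\begin{equation}\label{eq:line}
 [Z_K:Z_{K+\mb}]=[a:u]\;,\qquad Z_k=0\ \text{otherwise}\;,
\end{equation}
with $a\neq0$. Suppose also that $\pm\kappa e_C/L_C$ are the only shortest vectors of $\Lambda_0^*\setminus\Lambda^*$, which for a rectangular box means $L_C>L_B$. Then
\begin{equation}\label{eq:tail}
 \lim_{t\to\pm\infty}e^{2\kappa|t-t_0|}\,\varepsilon(t)=\frac{4\pi^2b^2}{N^2L_C\,\mathrm{Im}\,\tau}\;,\qquad
 b=\left|\frac{\vartheta_1(\mb\tau|N\tau)}{\vartheta_1'(0|N\tau)}\right|e^{-\pi\mb^2\,\mathrm{Im}\,\tau/N}\;.
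\end{equation}
Here $\vartheta_1(\xi|\tau)$ is the odd Jacobi theta function with zeros at $\bZ+\tau\bZ$.
\end{itemize}

The analytic facts that we need are collected in appendix \ref{app}.

\section{From instantons to bundles on $\CP^1\times\Sigma$}\label{sec:bundles}

Let us first assume that $e_A$ is orthogonal to $\Sigma$. Spacetime is then the K\"ahler surface $B\times\Sigma$ with $B=\bR\times S^1_A\cong\bC^*$. We treat the vortex, $B=\bC$, at the same time. Unlike \cite{YY}, we take the \emph{twisted} torus as the fiber. Its flat connection is rigid, and the instanton will appear as a single exceptional fiber.

\subsection{Bundles with one unstable fiber}\label{sec:algebra}

This subsection is a simple case of the theory of bundles on elliptic surfaces \cite{Friedman,Bridgeland}, and we include the argument. We use Atiyah's results \cite{Atiyah} for coprime rank and degree on an elliptic curve. A bundle is then stable if and only if it is semistable, and if and only if its endomorphisms are scalars. There is exactly one stable bundle with each determinant.

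Let $\cV_0$ be the stable bundle of rank $N$ with determinant $\mathcal L$. We use the same symbol for its pull-back to $\CP^1\times\Sigma$. Let $\cG$ be any stable bundle on $\Sigma$ of rank $\mb$ and degree $\ell$. By \eqref{eq:mbar}, stability and Riemann-Roch, $\Hom(\cG,\cV_0)$ is one-dimensional. A nonzero map embeds $\cG$ as a subbundle. Indeed, the saturation of its image has rank at most $\mb$ and slope in $[\ell/\mb,\,m/N)$. By \eqref{eq:mbar}, a fraction strictly inside this interval has denominator at least $\mb+N$. The saturation therefore has the rank and degree of $\cG$.

For $w\in\CP^1$ we define a vector bundle on $\CP^1\times\Sigma$ by
\begin{equation}\label{eq:hecke}
 \cV_{w,\cG}=\ker\big(\cV_0\to(\cV_0/\cG)|_{\{w\}\times\Sigma}\big)\;.
\end{equation}
Its only unstable fiber lies over $w$, and is an extension $0\to\cV_0/\cG\to\cV_{w,\cG}|_w\to\cG\to0$. Every quotient of $\cV_0/\cG$ has slope greater than $m/N$, so $\cG$ is the Harder-Narasimhan quotient of least slope. Thus the bundle determines both $w$ and $\cG$.

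Now let $\cV$ be any rank $N$ bundle whose fibers have determinant $\mathcal L$ and are generically stable. Set
\begin{equation}
 k(\cV)=\tfrac12c_2(\End\cV)=\tfrac12c_1^2-N\,\mathrm{ch}_2\;.
\end{equation}
This is $N$ times the topological charge of the associated $\PU(N)$ bundle. Suppose that $\cV'$ is the kernel of a surjection from $\cV$ to a bundle of rank $r$ and degree $d$ on one fiber. Then $c_1$ drops by $r$ times the fiber class and $\mathrm{ch}_2$ drops by $d$, so
\begin{equation}\label{eq:drop}
 k(\cV')=k(\cV)-(rm-Nd)\;.
\end{equation}
In particular $k(\cV_{w,\cG})=1$. We claim:
\begin{itemize}
\item Either $k(\cV)=0$ and $\cV\cong\cV_0\otimes\cO(n)$, or $k(\cV)\ge1$. If $k(\cV)=1$, then $\cV\cong\cV_{w,\cG}\otimes\cO(n)$.
\end{itemize}
Here $\cO(n)$ is pulled back from $\CP^1$.

Let $\pi$ be the projection to $\CP^1$, and let $\End_0$ denote traceless endomorphisms. The sheaf $\pi_*\End_0\cV$ is torsion-free and generically zero, so it vanishes. By Serre duality and base change, $R^1\pi_*\End_0\cV$ is supported exactly at the unstable fibers. Its length is $-\chi(\End_0\cV)=2k$. Hence $k\ge0$, with equality only if all fibers are $\cV_0$. In that case $\pi_*\Hom(\cV_0,\cV)$ is a line bundle $\cO(n)$, and evaluation gives $\cV\cong\cV_0\otimes\cO(n)$.

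If $k>0$, take an unstable fiber, over $w$, and its semistable quotient $\cG$ of least slope. Then $rm-Nd\ge1$ in \eqref{eq:drop}, so $k\ge1$. If $k=1$, we must have $rm-Nd=1$ and $k(\cV')=0$. Therefore $(r,d)=(\mb,\ell)$ and $\cV'\cong\cV_0\otimes\cO(n)$. The sections of $\cV$ that vanish over $w$ form a subsheaf of $\cV'$, isomorphic to $\cV\otimes\cO(-1)$. It is the kernel of the map from $\cV'$ to $\cV'|_w/\cG$. This is \eqref{eq:hecke} up to a line bundle, which proves the claim.

\subsection{Uniqueness}\label{sec:unique}

An instanton defines a holomorphic bundle $\cV$ on $B\times\Sigma$. Near infinity, its $\PU(N)$ connection is exponentially close to that of $\cV_0$ (appendices \ref{app:facts} and \ref{app:decay}). The fibers there are stable, so $\pi_*\Hom(\cV_0,\cV)$ is a line bundle on a punctured disk. It is trivial, and a generator is an isomorphism $s:\cV_0\to\cV$ over that end.

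On each fiber, $s$ spans the kernel of a $\bar\partial$ operator. These operators converge to that of $\End\cV_0$, whose kernel is spanned by the identity. Up to a scalar factor, $s$ therefore becomes unitary at infinity. We use $s$ to glue in $\cV_0$ at each end. The result is a bundle $\overline\cV$ on $\CP^1\times\Sigma$, with $k(\overline\cV)=NQ$ by the Chern-Weil formula. By section \ref{sec:algebra}, a non-flat instanton has $Q\ge1/N$, and one with $Q=1/N$ has a label
\begin{equation}\label{eq:label}
 (w,\det\cG)\in B\times\mathrm{Pic}^\ell(\Sigma)\;.
\end{equation}

Suppose that two instantons have the same label. Then there is a holomorphic isomorphism $\gamma:\cV_1\to\cV_2$ over $B\times\Sigma$. On each end $s_2^{-1}\gamma s_1$ is a scalar, because $\cV_0$ is stable. Hence
\begin{equation}
 h=\frac{\gamma^\dagger\gamma}{(\det\gamma^\dagger\gamma)^{1/N}}
\end{equation}
tends to $1$ at infinity. It relates two Hermitian-Einstein metrics with the same determinant, so $\tr h$ is subharmonic \cite{Donaldson85}. The maximum principle gives $\tr h\le N$. Since $h$ is positive and $\det h=1$, we get $h=1$.

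The two $\PU(N)$ connections thus agree. The instantons can then differ only by a flat $\bZ_N$ line bundle $\mathcal N$, that is, by a center transformation. This multiplies $\det\cG$ by $(\mathcal N|_\Sigma)^{\mb}$, so $\mathcal N|_\Sigma$ is trivial. On the cylinder, the holonomy of $\mathcal N$ along $e_A$ shifts $K$. The label therefore determines an element of $\cM_K$, or a vortex, uniquely.

Let us see how translations act on labels. Those of $B$ act simply transitively on $w$. Identify $\mathrm{Pic}^0(\Sigma)$ with $\Sigma$ so that translation by $x\in\bR^2$ shifts a determinant of degree $d$ by $dx$. To keep $\det\cV$ fixed, we must also tensor with the flat line bundle $-mx/N$. The net shift of $\det\cG$ is
\begin{equation}
 \ell x-\mb\,m\,x/N=-x/N\;.
\end{equation}
Thus $\bR^2/(N\bZ e_B+N\bZ e_C)$ acts simply transitively on $\mathrm{Pic}^\ell(\Sigma)$. It remains to show that there is at least one solution.

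\subsection{Existence}

Give $\CP^1$ a metric of area $\mathsf a$ that contains a large piece of the flat surface $B$, centered at $w$. The bundle $\cV_{w,\cG}$ has slope
\begin{equation}
 \frac{\mathsf a\, m-(N-\mb)\cA}{N}>\frac{\mathsf a\, m}{N}-\cA\;.
\end{equation}
A subsheaf of rank $r<N$ is also a subsheaf of $\cV_0$. Its degree along $\CP^1$ is at most $0$, and its degree along $\Sigma$ is at most $(rm-1)/N$. Its slope is therefore at most $\mathsf a\, m/N-\mathsf a/N^2$. Hence $\cV_{w,\cG}$ is stable when $\mathsf a>N^2\cA$. By Donaldson's theorem \cite{Donaldson85}, a stable bundle on a projective surface has a Hermitian-Einstein metric. (We may take $\mathsf a/\cA$ rational.) The traceless part of its curvature is anti-self-dual, with charge $1/N$.

Now let the flat piece exhaust $B$. A bubble would carry charge at least $1$, so none can form. A subsequence of the $\PU(N)$ connections converges smoothly on compact sets, to an instanton on $B\times\Sigma$ with $Q\le1/N$.

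The unstable fiber prevents the action from escaping to infinity. Along the sequence, the fiber over $w$ has a traceless holomorphic endomorphism of unit norm. By elliptic estimates, so does the limit. The flat connection has none, so the limit is not flat, and $Q=1/N$ by section \ref{sec:unique}. Center transformations give a solution for every $K$. This proves \eqref{eq:moduli} for $e_A\perp\Sigma$, and the existence and uniqueness in (III).

\subsection{Tilting the box}\label{sec:tilt}

For any flat metric, the linearized equation together with the gauge condition has index $4NQ=4$. Its cokernel vanishes. Indeed, on flat space the operator times its adjoint is four copies of the scalar Laplacian $-\nabla^2$, and a covariantly constant field is not normalizable. So $\cM_K$ is a smooth four-manifold. The translation modes $\delta_\nu A_\mu=F_{\nu\mu}$ satisfy
\begin{equation}\label{eq:gram}
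 -\sum_\mu\tr F_{\nu\mu}F_{\nu'\mu}=\tfrac12\,\delta_{\nu\nu'}|F|^2\;,
\end{equation}
so they are independent and span the zero modes.

Join a given flat metric to one with $e_A\perp\Sigma$ by a path of flat metrics. By the implicit function theorem, the spaces $\cM_K/\bR$, with time translations divided out, form a manifold that submerses onto the path. This manifold is compact, because a bubble needs charge $1$ and a broken trajectory needs charge at least $2/N$. It is therefore a fiber bundle, and $\cM_K/\bR$ is nonempty and connected for every metric. The orbit map $\bR^3/\Lambda_0\to\cM_K/\bR$ is a covering. Its degree is constant along the path and equals one at the start. This proves (I).

\section{The size of the fractional instanton}\label{sec:size}

We show that the first two moments of $\varepsilon(t)$ equal those of the Higgs field of the Nahm transform. On $\bR^4$ there is an analogous relation between the second moment and the ADHM data \cite{Maciocia}. Our derivation uses only operators on spacetime.

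\subsection{The abelian Nahm field}

Let $\Lambda'$ be generated by $e_A,e_B,Ne_C$. On the cover $X'=\bR\times\bR^3/\Lambda'$ the twist disappears and the instanton has charge $1$. Its time profile is still $\varepsilon(t)$. We consider fundamental fields on $X'$ with an extra phase $e^{iz\cdot\lambda}$ in the boundary condition along $\lambda\in\Lambda'$. A bar over a function of $z$ denotes its average over $\bR^3/\Lambda'^*$.

Let $D=\sigma_\mu\nabla_\mu$ be the Weyl operator, where the $\sigma_\mu$ are unit quaternions. We choose the chirality for which
\begin{equation}
 D^\dagger D=\Delta\otimes 1_2\;,\qquad \Delta=-\nabla_\mu\nabla_\mu\;,\qquad G_z=\Delta^{-1}\;.
\end{equation}
The limiting connection at $t=\pm\infty$ has a covariantly constant section when $z$ lies in a finite set $S_\pm$. The eigenvalues of $\Gamma_B$ are simple and differ by $N$-th roots of unity, so $S_\pm$ is a coset of $\Lambda_0^*$. We write $S_\pm=z_\pm+\Lambda_0^*$. The two vacua differ only in $U_A$, hence
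\begin{equation}\label{eq:shift}
 \cos\big(\lambda\cdot(z_+-z_-)\big)=\cos(2\pi\mb\,n_A/N)\qquad(\lambda\in\Lambda_0)\;.
\end{equation}
In particular $S_+$ and $S_-$ are disjoint.

We use the main results of \cite{Yoshino}, specialized to charge one. For $z\notin S_+\cup S_-$, the operator $D^\dagger$ is surjective and has one normalized zero mode $\psi_z$. The function
\begin{equation}
 \Phi(z)=\langle\psi_z,\,t\,\psi_z\rangle
\end{equation}
is harmonic. Near a singular point $z_*$ it equals $n/(2|z-z_*|)+O(1)$, where $n$ is the Chern number of the zero-mode bundle on a small sphere. Finally, $n=\pm1$ on $S_\pm$ if the torus is a metric product $S^1\times\bT^2$, the instanton is irreducible, and the singular points are simple and distinct.

Our instanton is irreducible. Otherwise one summand would have charge zero and be flat, and then $S_+$ and $S_-$ would meet. The product assumption can be dropped, because Chern numbers are constant along the path of section \ref{sec:tilt}. A harmonic function on a torus is fixed by its singularities up to a constant, so, as in \cite{vanBaal99},
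\begin{equation}\label{eq:Phi}
 \Phi(z)=\overline\Phi+\frac{N^2V}{4\pi^2}\sum_{\lambda\in\Lambda_0\setminus\{0\}}
 \frac{e^{i\lambda\cdot(z-z_+)}-e^{i\lambda\cdot(z-z_-)}}{|\lambda|^2}\;.
\end{equation}

\subsection{A sum rule}

We claim that
\begin{equation}\label{eq:sumrule}
 \int t\,\varepsilon\,dt=\overline{\Phi}\;,\qquad \int t^2\,\varepsilon\,dt=\overline{\Phi^2}\;.
\end{equation}
Statement (II) then follows from \eqref{eq:shift}, \eqref{eq:Phi} and Parseval's identity.

The proof combines three identities. They involve the zero-mode projector $P=1-DG_zD^\dagger$ \cite{BCCL} and the regular part of the scalar propagator,
\begin{equation}\label{eq:R}
 R_z(y)=\lim_{x\to y}\Big[\tr W(y,x)G_z(x,y)-\frac{N}{4\pi^2|x-y|^2}\Big]
 =\int_0^\infty\! ds\,\Big[\tr e^{-s\Delta}(y,y)-\frac{N}{(4\pi s)^2}\Big]\;.
\end{equation}
Here $W$ is the straight Wilson line. The limit exists and equals the integral because the first subleading heat coefficient of $\Delta$ vanishes on the diagonal.

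Let $r$ be the distance from $z$ to $S_+\cup S_-$. In appendix \ref{app:bounds} we prove
\begin{equation}\label{eq:bounds}
 \|G_z^{1/2}\|\le C/r\;,\qquad \|\chi\, G_z^{1/2}\|\le C_\chi\;,
\end{equation}
for every compactly supported cutoff $\chi$. Near the diagonal, $G_z-G_{z'}$ solves the homogeneous equation in both variables. The second bound and elliptic regularity therefore show that $R_z$ is locally bounded uniformly in $z$, and that the limit in \eqref{eq:R} commutes with the average.

\paragraph{The variance of the zero mode.}
We have $D^\dagger(t\psi_z)=-\sigma_0^\dagger\psi_z$, and $G_z$ commutes with the quaternions. Hence
\begin{equation}\label{eq:id1}
 \langle\psi_z,t^2\psi_z\rangle-\Phi^2=\langle t\psi_z,(1-P)\,t\psi_z\rangle=\langle\psi_z,G_z\psi_z\rangle\;.
\end{equation}

\paragraph{The density of the zero mode.}
For a real test function $f$, cyclicity of the trace gives
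\begin{align}\label{eq:heat}
 \frac{d}{ds}\Tr f\big(e^{-sDD^\dagger}-e^{-sD^\dagger D}\big)
 &=-\Tr\big([D^\dagger,f]\,D\,e^{-sD^\dagger D}\big)\nonumber\\
 &=2\Tr\big(\partial_\mu f\,\nabla_\mu e^{-s\Delta}\big)=-\Tr\big(\partial^2f\,e^{-s\Delta}\big)\;.
\end{align}
In the second line the spinor trace has been taken. In the last step we replaced $\partial_\mu f\,\nabla_\mu$ by its hermitian part $-\partial^2f/2$, which is allowed because the left side is real. We integrate over $s$, using the local index theorem at $s=0$, and obtain
\begin{equation}\label{eq:id2}
 |\psi_z|^2=q-\partial^2R_z\;.
\end{equation}

\paragraph{The averaged propagator.}
Regard the kernels as functions on $\bR^4\times\bR^4$. Moving $z$ from the boundary condition into the connection and differentiating, we find
\begin{equation}
 \partial_{z_j}G_z(x,y)=i(x-y)_j\,G_z(x,y)+2i\,(G_z\nabla_jG_z)(x,y)\;.
\end{equation}
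Between test functions, $G_z$ is bounded and $G_z\nabla_\mu G_z$ is $O(1/r)$, by \eqref{eq:bounds} and $\|\nabla_\mu G_z^{1/2}\|\le1$. The left side therefore averages to zero, with no contribution from the singular points. For the time direction we have $[t,G_z]=-2G_z\nabla_0G_z$. So for all four values of $\mu$,
\begin{equation}
 \overline{G\nabla_\mu G}\,(x,y)=-\tfrac12(x-y)_\mu\,\overline G(x,y)\;.
\end{equation}
The spinor trace of $PG_z$ is $2G_z+2\nabla_\mu G_z\nabla_\mu G_z$. Its average is therefore
\begin{equation}\label{eq:radial}
 \overline{\tr_{\rm spin}PG}\,(x,y)=-\big(2+(x-y)\cdot\nabla\big)\overline G(x,y)\;.
\end{equation}
The left side is smooth, being the average of $\psi_z(x)\,(G_z\psi_z)^\dagger(y)$ traced over spin.

Now move $x$ along a ray from $y$. Put $\rho=|x-y|$ and $\mathsf g(\rho)=\tr W(y,x)\overline G(x,y)$. The Wilson line is covariantly constant along the ray, so \eqref{eq:radial} gives
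\begin{equation}
 -\rho^{-1}\big(\rho^2\mathsf g\big)'=\overline{(G\psi)^\dagger\psi}\,(y)+o(1)\;.
\end{equation}
We integrate from $\rho=0$ and compare with $\rho^2\mathsf g=N/4\pi^2+\rho^2\overline R+o(\rho^2)$. The result is
\begin{equation}\label{eq:id3}
 \overline{(G\psi)^\dagger\psi}=-2\overline R\;.
\end{equation}

\bigskip
Let us combine the three identities. The bound $\|G_z\|\le C^2/r^2$ is integrable in three dimensions, so \eqref{eq:id3} shows that $\overline R$ is integrable on $X'$. Average \eqref{eq:id2} and integrate it against $t^2\chi(t/T)$, where $\chi=1$ near the origin. The second derivative of this weight is uniformly bounded and tends to $2$ as $T\to\infty$. Therefore
\begin{equation}
 \overline{\langle\psi,t^2\psi\rangle}=\int t^2\varepsilon\,dt-2\int_{X'}\overline R
 =\int t^2\varepsilon\,dt+\overline{\langle\psi,G\psi\rangle}\;.
\end{equation}
The unknown last term cancels against \eqref{eq:id1}, which leaves the second equation of \eqref{eq:sumrule}. The weight $t\,\chi(t/T)$ gives the first. This proves (II).

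\subsection{The radius of the center vortex}

For the vortex we give a separate argument, which does not use the Nahm transform. Place the unstable fiber at $w=0$. Rotations of $\bR^2$ preserve the label \eqref{eq:label}, so by uniqueness they act as gauge transformations. For the generator $v=x_1\partial_2-x_2\partial_1$ this means
\begin{equation}\label{eq:eta}
 v_\mu F_{\mu\nu}=-\nabla_\nu\eta
\end{equation}
with a traceless $\eta$. The field $\eta$ decays exponentially, since $F$ does and the distant fibers are gapped.

Over $w=0$, the field $\eta$ generates the action of rotations on the bundle. A holomorphic lift of this action is unique up to scalars, because the generic fiber is stable. We can therefore read off the weights from \eqref{eq:hecke}. A local frame consists of $\mb$ sections of $\cG$, and $N-\mb$ other sections of $\cV_0$ multiplied by $w$. The weights of the two groups differ by one. After removing the trace we get
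\begin{equation}
 |\eta|^2\big|_{w=0}=\frac{\mb(N-\mb)}{N}\;.
\end{equation}
The radial component of \eqref{eq:eta} is $\nabla_\rho\eta=\rho F_{12}$. Using \eqref{eq:gram}, and integrating by parts with $\nabla_\nu F_{\mu\nu}=0$, we find
\begin{equation}
 \frac12\int\rho^2|F|^2=\int|\nabla\eta|^2=2\int\tr(\eta F_{12})
 =-\int\frac{\partial_\rho|\eta|^2}{\rho}=2\pi\cA\,\frac{\mb(N-\mb)}{N}\;.
\end{equation}
Since $\int|F|^2=8\pi^2/N$, this is \eqref{eq:vortex}, and (III) is proved. Notice that the radius does not depend on the shape of $\Sigma$.

\subsection{Limits}

\paragraph{Long $A$-cycle.}
For $e_A\perp\Sigma$, Poisson summation over $n_B$ and $n_C$ turns \eqref{eq:size} into
\begin{equation}
 \sigma^2=\frac{\mb(N-\mb)\cA}{4\pi}
 +\frac{N^2\cA L_A}{4\pi^3}\sum_{n\ge1}\sum_{p\ne0}
 \Big(1-\cos\frac{2\pi\mb n}{N}\Big)\frac{|p|}{n}\,K_1(n|p|L_A)\;,
\end{equation}
where $p$ runs over the lattice dual to $N\bZ e_B+N\bZ e_C$. As $L_A\to\infty$ we get $2\sigma^2\to\langle\rho^2\rangle$. The two independent derivations thus agree.

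\paragraph{Short $A$-cycle.}
For $e_A\perp\Sigma$ and $L_A\to0$, the terms with $n_B=n_C=0$ dominate, and
\begin{equation}
 \sigma^2=\frac{T^2}{12}+O(L_A)\;,\qquad T=\frac{\mb(N-\mb)\cA}{L_A}\;.
\end{equation}
This is the variance of a uniform slab of length $T$. The same $T$ is the time period at which the constant-curvature solution with blocks $\mb$ and $N-\mb$ is self-dual \cite{tHooft81,GA19}.

\paragraph{Large $N$.}
For the rectangular box $L_A=L$, $L_B=L_C=L/N$ used in \cite{DG}, we get
\begin{equation}
 \sigma^2=\frac{L^2}{8\pi^4}\sum_{n\in\bZ^3\setminus\{0\}}\frac{1-\cos(2\pi n_1\mb/N)}{|n|^4}\;.
\end{equation}
The size depends on $N$ only through $\mb/N$, already at finite $N$. It has a nonzero limit along the Fibonacci sequence, in agreement with the scaling observed numerically in \cite{DG}. For $m=1$ it shrinks instead, as $\sigma^2\sim L^2/(4\pi N)$.

\section{The $\CP^{N-1}$ instanton as exact holomorphic data}\label{sec:CP}

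We now take $e_C\perp E$ and use the complex structure of \cite{YY}. The cover $X'$ becomes $\bC^*\times E$, with coordinate $u$ on $\bC^*$. The instanton defines a holomorphic bundle on it with trivial determinant, whose restriction to $\{u\}\times E$ we call $\cV_u$.

\subsection{The map to $\CP^{N-1}$}

Let $L_\phi$ be the flat line bundles on $E$, with $\phi\in\bC/(\bZ+\tau\bZ)$. Let $\Theta(u,\phi)$ be the determinant section of the $\bar\partial$ operator on $\cV_u\otimes L_\phi^{-1}$. It is holomorphic in both variables. If $\cV_u$ is unstable, $\Theta(u,\cdot)$ vanishes identically. Otherwise it has $N$ zeros $\phi_j(u)$ with sum zero, and these define a point $Z(u)\in\CP^{N-1}$ \cite{FMW}. This definition does not require the connection on $E$ to be flat. For flat connections it is the map of \cite{YY}, under which $P_K$ is the $K$-th coordinate point and has zeros
\begin{equation}\label{eq:zeros}
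 \phi_j=\phi_*+\frac{j+K\tau}{N}\;,\qquad j=1,\dots,N\;,
\end{equation}
with a constant $\phi_*$.

Fix $\phi$ away from the zeros of the two limiting vacua, and let us count the zeros of $\Theta$ in $u$. The first Chern form of the determinant line, in the Quillen metric, is the integral over $E$ of the topological density \cite{BGS}. Its total integral is the charge on $X'$, which is $1$. At both ends, $\log\|\Theta\|$ tends to a constant and its derivative tends to zero. By the Poincar\'e-Lelong formula there is exactly one zero.

The map $Z(u)$ extends holomorphically to $\CP^1$, with $Z(0)=P_K$ and $Z(\infty)=P_{K+\mb}$. The divisors that contain $\phi$ form a hyperplane in $\CP^{N-1}$. Our count therefore reads
\begin{equation}
 1=\deg Z+\#\{\text{unstable fibers, with multiplicity}\}\;.
\end{equation}
The map is not constant, so $\deg Z=1$ and no $\cV_u$ is unstable. A map of degree one with these endpoints is \eqref{eq:line}.

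\subsection{The tail}

Put $\xi=N(\phi-\phi_*)-K\tau$, which is defined modulo $\bZ+N\tau\bZ$ once the $N$ points \eqref{eq:zeros} are identified. By \eqref{eq:line}, the curve $\Theta=0$ is the graph of an elliptic function $u(\phi)$. It has simple zeros at $\xi=0$ and simple poles at $\xi=\mb\tau$. Since $\log|u|$ is harmonic elsewhere,
\begin{equation}\label{eq:curve}
 |u|=c\,\frac{H(\xi)}{H(\xi-\mb\tau)}\;,\qquad
 H(\xi)=|\vartheta_1(\xi|N\tau)|\,\exp\Big(-\frac{\pi(\mathrm{Im}\,\xi)^2}{N\,\mathrm{Im}\,\tau}\Big)\;,
\end{equation}
for a constant $c>0$. With $b$ as in \eqref{eq:tail}, the zeros approach their vacuum values as
\begin{equation}\label{eq:dphi}
 |\delta\phi_j|\sim\frac{b}{Nc}\,e^{\kappa t}\quad(t\to-\infty)\;,\qquad
 |\delta\phi_j|\sim\frac{bc}{N}\,e^{-\kappa t}\quad(t\to+\infty)\;.
\end{equation}

Let us translate this into the gauge field. Under the assumption in (IV), the leading term as $t\to-\infty$ is a solution of the linearized equation with momentum $\pm\kappa e_C/L_C$ (appendix \ref{app:facts}). If $y$ is a complex coordinate on $E$ with metric $|dy|^2$, this term is
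\begin{equation}
 A_{\bar y}=\alpha\,u\,\Gamma_p\;,\qquad |F|^2=8N\kappa^2|\alpha u|^2\;,
\end{equation}
where $\Gamma_p$ is a power of $\Gamma_B$. The eigenvalues of $\partial_{\bar y}+A_{\bar y}$ are $-\pi\phi_j/(L_A\,\mathrm{Im}\,\tau)$ and their lattice translates. They are simple in the vacuum, and $\Gamma_p$ is diagonal and unitary on the eigenvectors. First-order perturbation theory gives $|\alpha u|\sim\pi|\delta\phi_j|/(L_A\,\mathrm{Im}\,\tau)$. With $V=L_A^2L_C\,\mathrm{Im}\,\tau$, we obtain
\begin{equation}
 \varepsilon(t)\sim\frac{4\pi^2}{L_C\,\mathrm{Im}\,\tau}\,|\delta\phi_j|^2\;.
\end{equation}
The same relation holds as $t\to+\infty$.

It remains to fix $c$. Reversing all four coordinates preserves the orientation and the flux, so it gives another instanton of charge $1/N$. By (I), its profile is a translate of $\varepsilon$. Hence $\varepsilon$ is symmetric about $t_0$. Comparing the two limits in \eqref{eq:dphi} gives $c=e^{\kappa t_0}$, which proves \eqref{eq:tail}.

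As a check, take a rectangular box with $L_A\to\infty$. A modular transformation gives $b\sim N\,\mathrm{Im}\,\tau\,\sin(\pi\mb/N)/\pi$. The gauge field then has amplitude $2|\alpha u|\sim 2\sin(\pi\mb/N)\,e^{-\kappa|t-t_0|}/L_A$. In the monopole chain of \cite{HT}, derived for $L_C\gg NL_B$, the leading harmonic has amplitude $(2\kappa/\pi)\sin(\pi\mb/N)K_0(\kappa\rho)$. Summing its images along $e_A$ gives the same tail.

\section{Vacuum structure and center symmetry}\label{sec:vacuum}

We finally apply the dilute gas approximation, keeping $N$ and the shape fixed and taking the box small. By (I), all the saddle points of least action between different vacua are known. Their zero modes are translations and their remaining fluctuations are gapped, so the expansion around them has no IR divergences.

We use the standard collective-coordinate measure \cite{tHooft76}, with Pauli-Villars mass $\mu$ and $g=g(\mu)$. By \eqref{eq:gram}, each translation contributes $\mu\sqrt{S_0/2\pi}$, where $S_0=8\pi^2/(Ng^2)$. By \eqref{eq:moduli}, the volume of $\cM_K$ per unit time is $N^2V$.

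For the nonzero modes, define
\begin{equation}
 \mathcal D=\frac{\det(-\nabla^2)_{\rm instanton}}{\det(-\nabla^2)_{\rm vacuum}}
\end{equation}
on adjoint scalars. Both operators are strictly positive and they agree exponentially at infinity, so $0<\mathcal D<\infty$. The gluon operator is two copies of the adjoint $DD^\dagger$. In \eqref{eq:heat}, taken in the adjoint representation, we may let $f\to1$, because the diagonal heat kernel tends to a constant at both ends. The gluons therefore give $\mathcal D^{-2}$, with no correction from the continuum, while the ghosts give $\mathcal D$. Thus
\begin{equation}\label{eq:M}
 \langle P_{K+\mb}|H|P_K\rangle=-M\,e^{-S_0+i\theta/N}\;,\qquad
 M=\frac{16\pi^2\,V\mu^4}{g^4\,\mathcal D}\,\big(1+O(g^2)\big)\;,
\end{equation}
where $H$ is now the Hamiltonian. The heat kernel expansion gives $\mathcal D\propto\mu^{1/3}$. So $M\propto\mu^{11/3}$, as the one-loop beta function requires. The coefficient $M$ was left undetermined in \cite{YY}. It is now reduced to one scalar determinant, and it is positive for every shape.

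The states $|\mathsf e\rangle=N^{-1/2}\sum_Ke^{2\pi iK\mathsf e/N}|P_K\rangle$ diagonalize the Hamiltonian, with energies
\begin{equation}
 E_{\mathsf e}(\theta)\simeq E_{\rm pert}-2M\,e^{-8\pi^2/(Ng^2)}\cos\frac{\theta-2\pi\mb\,\mathsf e}{N}\;.
\end{equation}
They satisfy $\langle\mathsf e|\tr U_A|\mathsf e\rangle=0$. This is the vacuum structure of \cite{RTN,YY}. It now follows for a small box of any shape, without numerical input or a hierarchy among the sides.

\paragraph{A check on the counting.}
Adding one adjoint Weyl fermion of small mass $m_\lambda$ cancels $\mathcal D$ and multiplies the amplitude by $m_\lambda/\mu$. For the mass term $(m_\lambda/g^2)\tr\lambda\lambda+\text{h.c.}$, equation \eqref{eq:M} then gives
\begin{equation}
 |\langle\tr\lambda\lambda\rangle|=16\pi^2\,\frac{\mu^3}{g^2}\,e^{-8\pi^2/(Ng^2)}
\end{equation}
for every shape. This is the known gaugino condensate \cite{DHKM,AP24}. A second family of instantons, or a different lattice in \eqref{eq:moduli}, would have changed the coefficient.

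\appendix

\section{Analytic facts}\label{app}

\subsection{Instantons on cylinders}\label{app:facts}

We use the following standard results for a closed three-manifold whose flat connections are irreducible and nondegenerate \cite{DonaldsonBook}. The case of $\PU(N)$, and twisted $\bT^3$ in particular, is discussed in \cite{Kronheimer}.
\begin{itemize}
\item A finite-action instanton converges at each end to a flat connection, exponentially and with all derivatives. In temporal gauge, the difference is a solution of the linearized equation with the lowest decay rate (possibly zero), plus terms that decay at a strictly higher rate.
\item The linearized equation with the background gauge condition is Fredholm. On twisted $\bT^3$ its index is $4NQ$.
\item For a convergent sequence of metrics, instantons of bounded action have a subsequence converging to a broken trajectory, smoothly away from finitely many bubbling points. Action is conserved in this limit, and each bubble carries a positive integer charge. The local part of this statement is Uhlenbeck's theorem, which holds on any four-manifold.
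\end{itemize}

\subsection{Decay on $\bR^2\times\Sigma$}\label{app:decay}

Finite action and local regularity imply $\sup_\Sigma|F|\to0$ as $|w|\to\infty$. Distant fibers are then close to the flat connection, and their adjoint Laplacians are bounded below by some $c_0>0$. The Yang-Mills equation gives $\nabla^2F=O(|F|^2)$. For $I(w)=\int_\Sigma|F|^2$ and large $|w|$, it follows that
\begin{equation}
 (\partial_1^2+\partial_2^2)I\ge\big(2c_0-C\sup_\Sigma|F|\big)I\ge c_0I\;.
\end{equation}
By the maximum principle $I$ decays exponentially. By elliptic estimates, so do $F$ and its derivatives.

On each distant fiber we impose $d_\Sigma^*A_\Sigma=0$ with $A_\Sigma$ small. This fixes the gauge up to the center. Since the flat connection is nondegenerate, $A_\Sigma$ is bounded by the curvature. Applying $d_\Sigma^*$ to $F_{i\Sigma}=\partial_iA_\Sigma-\nabla_\Sigma A_i$ gives an invertible elliptic equation for $A_i$, $i=1,2$. All components of the $\PU(N)$ connection therefore decay exponentially.

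\subsection{Bounds on the propagator}\label{app:bounds}

Let $r_\pm$ be the distance from $z$ to $S_\pm$, and let $\|\cdot\|_t$ be the $L^2$ norm on a time slice of $X'$. Comparison with the limiting flat connections gives
\begin{equation}\label{eq:slice}
 r_\pm\|\varphi\|_t\le\|\nabla\varphi\|_t+Ce^{-\delta|t|}\|\varphi\|_t\qquad(\pm t\ge0)\;,
\end{equation}
with $C$ and $\delta>0$ independent of $z$. Since $S_+$ and $S_-$ are disjoint, $\max(r_+,r_-)$ is bounded below. So on at least one of two fixed distant slabs, the norm of $\varphi$ is at most $C\|\nabla\varphi\|$. Also, the derivative of $t\mapsto\|\varphi\|_t$ is bounded by $\|\nabla\varphi\|_t$. The one-dimensional Hardy inequality, started from that slab, gives
\begin{equation}
 \big\|(1+|t|)^{-1}\varphi\big\|\le C\,\|\nabla\varphi\|
\end{equation}
uniformly in $z$. This implies the second bound in \eqref{eq:bounds}. Inserting it in \eqref{eq:slice} gives $r\|\varphi\|\le C\|\nabla\varphi\|$, which is the first.

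\end{document}
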